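\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CB}{\mathcal{B}}\newcommand{\CN}{\mathcal{N}}
\newcommand{\fc}{\mathfrak{c}}\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Coeff}{\operatorname{Coeff}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tres}{\operatorname{Tres}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

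\title[Residue formulae for Laurent coefficients]{Residue formulae for
Laurent coefficients with arbitrary denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix a lattice $\Gamma$ of full rank in a real vector space $V$ of
dimension $n$, and write $\Gamma^*\subset V^*$ for its dual. Let
$\Phi_1,\dots,\Phi_N$ be nonempty finite subsets of $\Gamma^*$, and let
$\Phi$ be the list obtained by writing them one after another. The
entries which come from $\Phi_k$ are said to have {\em color} $k$. We
suppose that $\Phi$ spans $V^*$ and, for the moment, that it lies in an
open half-space.

Let $\iota(\lambda)$ be the number of walks from $0$ to $\lambda$ which
take any number of steps from $\Phi_1$, then any number of steps from
$\Phi_2$, and so on. The generating function is
$$\sum_\lambda\iota(\lambda)e^\lambda=\frac1{Q_1\cdots Q_N},\qquad
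Q_k=1-\sum_{\beta\in\Phi_k}e^\beta .$$
We write $\Delta$ for the Newton polytope of the denominator. Remove
from the cone $C(\Phi)$ generated by $\Phi$ all cones generated by fewer
than $n$ entries. The connected components of what is left are the
{\em chambers}.

If each $\Phi_k$ has a single element, then $\iota$ is the vector
partition function and $\Delta$ is a zonotope. In this case the
following is known.

\begin{theorem}[\cite{dm,sv}]
Suppose that all the $Q_k$ are binomials. For every chamber $\fc$, the
function $\iota$ agrees with an exponential-polynomial function at all
lattice points of $\fc-\Delta$.
\end{theorem}

Szenes and Vergne derive this from a residue formula
\cite[Theorem~2.3]{sv} for the coefficients of any function
$F=P/\prod_k(1-u_ke^{\beta_k})$. Their formula is a finite sum of
Jeffrey--Kirwan residues \cite{jk}. It holds on $\fc-\Box(F)^0$, where
$\Box(F)^0$ is the interior of a polytope which records the growth of
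$F$. It was later approached through the cohomology of toric
arrangements \cite{dp} and through difference equations \cite{dpv}, and
Berline and Vergne \cite{bev} described what the formula of a chamber
counts at an arbitrary lattice point. In all this work the denominator
is a product of binomials.

For other denominators, the closest exact formulae involve precisely
$n$ factors. The formula of Aizenberg and Tsikh (see
\cite[Theorem~2.3]{cds}) identifies a global residue with a Laurent
coefficient when the leading terms are powers of the $n$ variables. The
formula of Gelfond and Khovanskii \cite{gk} writes it as a combination
of Laurent coefficients when the $n$ Newton polytopes are in general
relative position. The underlying homological question has been studied
for $n$ hypersurfaces in \cite{ts}, and for more than $n$ in
\cite{yu,ul}. In the asymptotic theory, residues at multiple points
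approximate coefficients up to an exponentially smaller error
\cite{pw,bmp}.

In this paper we remove the restriction on the denominator from the
theorem of Szenes and Vergne. Call a chamber {\em colorful} if it is not
contained in a cone generated by entries of fewer than $n$ colors. To
such a chamber we attach an integer $d\ge0$, its {\em defect}. It counts
the solutions by which certain systems of $n$ equations $Q_k=0$ fall
short of Bernstein's bound, and it is zero for generic coefficients.
For binomials, every chamber is colorful and has defect zero. For walks,
our results have the following qualitative consequence.

\begin{theorem}\label{thm:walks}
{\rm(1)} Let $\fc$ be a colorful chamber of defect $d$. There is an
exponential-polynomial function which agrees with $\iota$ at all lattice
points of $\fc-\Delta+\gamma_1+\dots+\gamma_d$, for any
$\gamma_1,\dots,\gamma_d\in\fc\cap\Gamma^*$.

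{\rm(2)} If $\iota$ agrees with an exponential-polynomial function at
all but finitely many lattice points of an open convex cone
$U\subset C(\Phi)$, then $U$ lies in a colorful chamber.
\end{theorem}

The main result is the residue formula of Theorem~\ref{thm:main}. It
allows any numerator, any number of arbitrary Laurent polynomials in the
denominator, and any Laurent expansion, including two-sided ones. No
smoothness or transversality is assumed. It contains
\cite[Theorem~2.3]{sv}. We obtain it from a localization formula,
Theorem~\ref{thm:loc}, which holds in every chamber, colorful or not.

The restrictions in the formula are examined in
Section~\ref{sec:sharp}. The colorful chambers are the only regions of
exponential-polynomial behavior in $C(\Phi)$ for geometric series with
positive or with nondegenerate coefficients, and for all rational power
series in two variables (Theorem~\ref{thm:conv}). In the first two
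cases the region $\fc-\Delta$ has the largest possible width along each
facet of $\fc$ (Proposition~\ref{prop:width}). In the Appendix we show
that the number $d$ of translations cannot be lowered in general. We
also show that for $n=3$ a singular denominator can produce further
exponential-polynomial regions. We do not classify these.

The partial fraction decompositions of \cite{sv} depend on the binomial
form of the factors, and our method is different. We attach to a chamber
a polynomial differential form and pull it back by cut-off functions.
One choice of cut-offs gives the Laurent coefficient, another gives the
residues, and Stokes' theorem compares the two. Smooth cut-offs are
familiar from the theory of residue currents \cite{pa}. Related uses of
Stokes' theorem are the multidimensional Jordan lemma \cite{ptz} and the
derivation of Jeffrey--Kirwan residues from tubes around hyperplanes in
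\cite{beht}.

\begin{example}
Take $\Phi_1=\{(1,0),(2,1)\}$ and $\Phi_2=\{(0,1),(1,2)\}$, so that
$Q_1=1-X-X^2Y$ and $Q_2=1-Y-XY^2$. Of the three chambers, only the one
between $(2,1)$ and $(1,2)$ is colorful. The common zeros of $Q_1,Q_2$
are the three points $X=Y=t$ with $t+t^3=1$. The mixed volume is also
$3$, so the defect is zero. The residue formula reads
$$\iota(a,b)=\sum_{t+t^3=1}\frac{t^{-a-b}}{t+3t^3}\qquad
\text{if }\ 2a-b>-3\ \text{ and }\ 2b-a>-3 .$$
In this region the number of walks thus depends only on $a+b$. For
$a+b=0,1,2,\dots$ it is $1,1,1,2,3,4,6,9,\dots$. For instance
$\iota(2,2)=3$ and $\iota(4,1)=4$. At the boundary point $(5,1)$ there
are $5$ walks, whereas the sum equals $6$.
\end{example}

\section{Chambers and cut-off systems}

\subsection{Laurent expansions}

Let $T=V_\C/2\pi i\Gamma$. We write its points as $z=x+iy$. The ring of
regular functions on $T$ is the ring $R=\C[\Gamma^*]$ of Laurent
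polynomials. For $0\ne P\in R$ and $v\in V$, let $\deg_vP$ be the
maximum of $\ip\nu v$ over the exponents $\nu$ of $P$, and let
$\ini_vP$ be the sum of the terms where it is attained.

Consider a rational function
$$F=P/Q,\qquad Q=Q_1\cdots Q_N,\qquad P,Q_k\in R\setminus\{0\}.$$
The factors need be neither irreducible nor distinct. A {\em Laurent
expansion} of $F$ is its Fourier series on a compact torus $\{x=x_0\}$
on which $Q$ does not vanish. We translate this torus to $T_0=\{x=0\}$,
which multiplies the coefficient of $e^\lambda$ by
$e^{\ip\lambda{x_0}}$. We then move monomials from the $Q_k$ into $P$
so that
\begin{equation}\label{eq:norm}
\text{each $Q_k$ is nonconstant and has a continuous logarithm on $T_0$.}
\end{equation}
This normalization is assumed from now on, and $\Coeff(F,\lambda)$
denotes the mean value of $e^{-\lambda}F$ over $T_0$. For example, let
$Q_k=1-\sum_\beta u_{k\beta}e^\beta$, with all the $\beta$ in one open
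half-space. Choosing $x_0$ with
$\sum_\beta|u_{k\beta}|e^{\ip\beta{x_0}}<1$ for all $k$, we get the
expansion in geometric series used in the Introduction and in \cite{sv}.

Let $\Phi_k$ be the set of nonzero exponents of $Q_k$, let $\Delta_k$ be
its Newton polytope, and put $\Delta=\sum_k\Delta_k$. We measure the
size of $Q_k$ by
$$\|Q_k\|=|Q_k|\Big(1+\sum_{\beta\in\Phi_k}|e^\beta|^2\Big)^{-1/2}.$$
The function $\|Q_k\|^2$ is smooth and has bounded derivatives on $T$.
The next lemma is a quantitative form of a standard property of amoebas
\cite{fpt}.

\begin{lemma}\label{lem:polar}
Each $\Delta_k$ contains $0$. There are $c,\delta>0$ such that
$\|Q_k\|(z)\ge c$ whenever $\ip\beta x\le\delta$ for all
$\beta\in\Phi_k$.
\end{lemma}

\begin{proof}
For $v\in\Gamma$ and $y\in V$, the Laurent polynomial
$f(w)=Q_k(iy+v\log w)$ has winding number zero on the unit circle. If
$0\notin\Delta_k$, we can take $v$ positive on $\Delta_k$. Then $f$ is
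a polynomial vanishing at $0$, which is a contradiction.

Now take $v$ in the cone
$H=\{v:\ip\beta v\le0\text{ for all }\beta\in\Phi_k\}$. Then $f$ is a
polynomial in $1/w$ with no zero in the disc $|1/w|\le1$. By the minimum
principle, $|f|\ge\min_{T_0}|Q_k|$ on this disc. Since $H$ is rational,
it follows that $|Q_k|\ge\min_{T_0}|Q_k|$ for all $x\in H$. The
polyhedron $\{x:\ip\beta x\le\delta,\ \beta\in\Phi_k\}$ lies within
distance $O(\delta)$ of $H$, and $dQ_k$ is bounded over it, uniformly
for $\delta\le1$. It remains to take $\delta$ small.
\end{proof}

\subsection{Chambers and colors}

Write $\Phi=[\beta_1,\dots,\beta_M]$ for the concatenation of the
$\Phi_k$, and $\kappa(j)$ for the color of $\beta_j$. We assume that
$\Phi$ spans $V^*$, but no longer that it lies in a half-space. For a
set $J$ of colors, put $Q_J=\prod_{k\in J}Q_k$. Let $Z_J\subset T$ be
the set of common zeros of the $Q_k$, $k\in J$, and let $K_J$ be the
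cone generated by the entries with colors in $J$.

For $\sigma\subset\{1,\dots,M\}$, let $C(\sigma)$ be the cone generated
by the $\beta_j$, $j\in\sigma$, and let
$C(\sigma)^\vee=\{v:\ip{\beta_j}v\ge0,\ j\in\sigma\}$. Chambers are
defined as in the Introduction; they are open convex polyhedral cones.
For a chamber $\fc$, let $\CB(\fc)$ be the set of $n$-element sets
$\sigma$ with $\fc\subset C(\sigma)$. By Carath\'eodory's theorem, $\fc$
is colorful if and only if $|\kappa(\sigma)|=n$ for all
$\sigma\in\CB(\fc)$.

We fix a basis of $\Gamma$. It provides coordinates $z_1,\dots,z_n$, and
it is used to compute determinants. Sets of indices are taken in
increasing order, and $\varepsilon(\sigma)$ is the sign of
$\det(\beta_j)_{j\in\sigma}$. We need the pivot rule of linear
programming.

\begin{lemma}\label{lem:pivot}
Let $\tau=\{j_0<\dots<j_n\}$, and suppose that the $\beta_j$,
$j\in\tau$, lie in an open half-space. Then $\tau$ contains either no
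member of $\CB(\fc)$ or exactly two. If these are $\tau\setminus j_a$
and $\tau\setminus j_b$, then
$(-1)^a\varepsilon(\tau\setminus j_a)+(-1)^b\varepsilon(\tau\setminus j_b)=0$.
\end{lemma}

\begin{proof}
Suppose that $\tau$ contains a member, and fix $\xi\in\fc$. The
nonnegative solutions $s$ of $\sum_as_a\beta_{j_a}=\xi$ form a compact
segment with direction $r$, where
$r_a=(-1)^a\det(\beta_j)_{j\in\tau\setminus j_a}$. At each of its points
at most one coordinate vanishes. The coordinate $s_a$ vanishes somewhere
if and only if $\tau\setminus j_a\in\CB(\fc)$, and then $r_a\ne0$. So
the segment is not a point, and the members contained in $\tau$
correspond to its two ends. The two numbers $r_a,r_b$ attached to the
ends have opposite signs.
\end{proof}

For $\epsilon\ge0$, define the closed set
$$Z_\epsilon(\fc)=\bigcup_{\sigma\in\CB(\fc)}
\{z\in T:\ x\in C(\sigma)^\vee,\ \ \|Q_k\|(z)\le\epsilon
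\text{ for all }k\in\kappa(\sigma)\}.$$
These sets decrease to $Z(\fc)=Z_0(\fc)$ as $\epsilon\to0$. Let $Y_J$ be
the part of $Z(\fc)$ contributed by the $\sigma$ with
$\kappa(\sigma)=J$.

\begin{lemma}\label{lem:finite}
Let $\fc$ be colorful. Then $Z(\fc)$ is finite. Each $p\in Y_J$ is an
isolated point of $Z_J$, and $\re p$ is interior to $C(\sigma)^\vee$ for
some $\sigma\in\CB(\fc)$ with $\kappa(\sigma)=J$.
\end{lemma}

\begin{proof}
Let $z\in Z_J$ and $x\in C(\sigma)^\vee$, where $\sigma\in\CB(\fc)$ and
$\kappa(\sigma)=J$. Suppose that $\ip{\beta_j}x=0$ for some
$j\in\sigma$. By Lemma~\ref{lem:polar}, there is an index $j'$ of the
same color with $\ip{\beta_{j'}}x>0$. Moving $x$ slightly, we see that
the vectors indexed by $\tau=\sigma\cup j'$ lie in an open half-space.
So $\tau$ contains a second member of $\CB(\fc)$. This member contains
$j'$ and has $n$ colors, hence it is $\tau\setminus j$. Repeating the
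exchange, we arrange that $x$ is interior to $C(\sigma)^\vee$.

Thus $Y_J$ is both open and closed in $Z_J$, and so it is an algebraic
set. For $\gamma\in\fc\cap\Gamma^*$, the regular function $e^{-\gamma}$
is bounded by $1$ on $Y_J$, and therefore takes finitely many values
there. Using $n$ linearly independent vectors $\gamma$, we see that
$Y_J$ is finite.
\end{proof}

If $\Phi$ lies in an open half-space, the same exchange applies at any
point of $Z_J$. For a colorful chamber we then have simply
$Z(\fc)=\bigcup_{\sigma\in\CB(\fc)}Z_{\kappa(\sigma)}$.

\subsection{Growth at infinity}

Put $\deg_vF=\deg_vP-\deg_vQ$. The polytope of \cite{sv} makes sense
for any $F$:
$$\Box(F)=\{\mu\in V^*:\ip\mu v+\deg_vF\le0\text{ for all }v\in V\}.$$
In particular $\Box(1/Q)=\Delta$. Only some of the directions $v$ matter
for a given chamber.

\begin{definition}
Let $W(\fc)=\bigcup_{\sigma\in\CB(\fc)}C(\sigma)^\vee$, and
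$$\Omega(\fc,F)=\{\lambda\in V^*:\ip\lambda v>\deg_vF
\text{ for all nonzero }v\in W(\fc)\}.$$
\end{definition}

Every element of $\fc$ is positive on $W(\fc)\setminus\{0\}$. Hence
\begin{equation}\label{eq:omega}
\fc-\Box(F)\subset\Omega(\fc,F),\qquad
\Omega(\fc,F)+\overline\fc\subset\Omega(\fc,F),
\end{equation}
and $\Omega(\fc,F)$ contains a translate of $\fc$, even when $\Box(F)$
is empty.

\subsection{The form attached to a chamber}

On $\R^M$, with coordinates $t_j$, consider the $n$-form
$$\theta=\sum_{\sigma\in\CB(\fc)}\theta_\sigma,\qquad
\theta_\sigma=\varepsilon(\sigma)\prod_{j\notin\sigma}t_j\
\bigwedge_{j\in\sigma}dt_j .$$

\begin{definition}
Let $G$ be meromorphic on an open set $U\subset T$. A {\em cut-off
system} for $G$ is a smooth map $\chi:U\to[0,1]^M$ such that
\begin{itemize}
\item $\chi_j(z)=1$ whenever $\ip{\beta_j}x\le0$;
\item $\prod_j\chi_j$ vanishes on a neighborhood of the poles of $G$.
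\end{itemize}
It has {\em width} $\epsilon$ if, in addition, $\chi_j=1$ wherever
$\|Q_{\kappa(j)}\|\ge\epsilon$.
\end{definition}

Note that $d\chi_j=0$ wherever $\chi_j$ equals $0$ or $1$. So
$\chi^*\theta$ vanishes wherever $\prod_j\chi_j=0$, and it is supported
in $\{x\in W(\fc)\}$. If $\chi$ has width $\epsilon$, then
$\chi^*\theta$ is supported in $Z_\epsilon(\fc)$.

\begin{lemma}\label{lem:homotopy}
Let $\chi,\chi'$ be cut-off systems on $U$. Then $\chi^*\theta$ is
closed, and
$$\chi'^*\theta-\chi^*\theta=d\sum_{\sigma\in\CB(\fc)}\eta_\sigma ,$$
where $\eta_\sigma$ is a polynomial in the $\chi_j,\chi'_j$ and their
differentials. The form $\eta_\sigma$ vanishes wherever
$\prod_j\chi_j=\prod_j\chi'_j=0$, and wherever $\chi_j=\chi_j'=1$ for
some $j\in\sigma$.
\end{lemma}

\begin{proof}
For $\tau=\{j_0<\dots<j_n\}$, the coefficient of
$\prod_{j\notin\tau}t_j\bigwedge_{j\in\tau}dt_j$ in $d\theta$ is the sum
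of $(-1)^a\varepsilon(\tau\setminus j_a)$ over those $a$ with
$\tau\setminus j_a\in\CB(\fc)$. By Lemma~\ref{lem:pivot}, it is zero if
the $\beta_j$, $j\in\tau$, lie in an open half-space.

Define $\psi:[0,1]\times U\to\R^M$ by
$\psi_j(s,z)=\chi_j(z)(1-s+s\chi'_j(z))$. If $\chi_j(z)=\chi'_j(z)=1$,
then $d\psi_j=0$ at $(s,z)$. Hence all indices with $d\psi_j\ne0$ at
$(s,z)$ satisfy $\ip{\beta_j}x>0$, and so $\psi^*d\theta=0$. In
particular $\chi^*\theta$ is closed. The homotopy formula gives
$$(\chi\chi')^*\theta-\chi^*\theta
=d\sum_\sigma\int_0^1(\partial_s\lrcorner\,\psi^*\theta_\sigma)\,ds ,$$
where $\chi\chi'$ is the coordinatewise product. The term indexed by
$\sigma$ vanishes where $\chi_j=\chi'_j=1$ for some $j\in\sigma$. It
also vanishes where some $\chi_j$ is zero, since there $\psi_j=0$ and
$d\psi_j=0$. Now exchange $\chi$ and $\chi'$, and subtract.
\end{proof}

\section{Localization and residue formula}

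\subsection{Localization in an arbitrary chamber}

We orient $T$ by
$dx_1\wedge\dots\wedge dx_n\wedge dy_1\wedge\dots\wedge dy_n$. This rule
gives the same orientation in all holomorphic coordinate systems. With
$dz=dz_1\wedge\dots\wedge dz_n$, put
$$I_U(\chi,G)=\frac1{(-2\pi i)^n}\int_U\chi^*\theta\wedge G\,dz .$$

Call a cut-off system on $T$ {\em tame} if the $d\chi_j$ are bounded and
there is an $\epsilon'>0$ such that $\prod_j\chi_j=0$ wherever
$\min_k\|Q_k\|\le\epsilon'$. There are tame systems of every width
$\epsilon>0$. Indeed, fix a smooth function $\rho:\R\to[0,1]$ equal to
$1$ on $(-\infty,\frac14]$ and to $0$ on $[1,\infty)$, and set
\begin{equation}\label{eq:thin}
\chi_j=1-\rho\big(\|Q_{\kappa(j)}\|^2/\epsilon^2\big)
\Big(1-\rho\big(\ip{\beta_j}x/\delta\big)\Big).
\end{equation}
By Lemma~\ref{lem:polar}, at any point where
$\|Q_k\|<\min(c,\epsilon/2)$, some $\chi_j$ of color $k$ vanishes.

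\begin{theorem}\label{thm:loc}
Let $\fc$ be any chamber and let $\chi$ be a tame cut-off system. For
$\lambda\in\Omega(\fc,F)\cap\Gamma^*$ we have
$$\Coeff(F,\lambda)=I_T(\chi,e^{-\lambda}F),$$
and the integral converges absolutely. In particular, for every
$\epsilon>0$ the coefficient is an integral over $Z_\epsilon(\fc)$.
\end{theorem}

\begin{proof}
Put $G=e^{-\lambda}F$. Where all the $\|Q_k\|$ are at least
$\epsilon'$, we have $|G|=O(e^{\deg_xF-\ip\lambda x})$. Since
$\lambda\in\Omega(\fc,F)$, this is $O(e^{-a|x|})$ for $x\in W(\fc)$,
with some $a>0$. So the integral converges absolutely. For two tame
systems, the forms $\eta_\sigma$ of Lemma~\ref{lem:homotopy} are
bounded, and they are supported where this estimate applies. Stokes'
theorem on $\{|x|\le L\}$, with $L\to\infty$, shows that $I_T(\chi,G)$
does not depend on the tame system $\chi$.

We compute it for one system. Fix $\sigma_0\in\CB(\fc)$ and a small
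$\delta'\in(0,\delta)$. Put $\delta_j=\delta'$ for $j\in\sigma_0$ and
$\delta_j=\delta$ otherwise, and let
$\chi_j=\rho(\ip{\beta_j}x/\delta_j)$. This system is tame by
Lemma~\ref{lem:polar}. At a point where $\chi^*\theta_\sigma\ne0$, we
have
$$\ip{\beta_j}x\le\delta_j\ \text{ for all }j,\qquad
\ip{\beta_j}x\ge\delta_j/4\ \text{ for }j\in\sigma .$$
Fix $\xi\in\fc$. Its coordinates in each basis from $\CB(\fc)$ are
strictly positive. Using the basis $\sigma_0$, we get
$\ip\xi x\le C\delta'$. If $\sigma\ne\sigma_0$, then using the basis
$\sigma$ we get $\ip\xi x\ge C'\delta$. Here $C,C'>0$ do not depend on
$\delta'$. Thus for small $\delta'$ only the term $\sigma_0$ survives.
On its support $|x|=O(\delta')$, so $\chi_j=1$ there for
$j\notin\sigma_0$. Hence
$$\chi^*\theta=|\det(\beta_j)_{j\in\sigma_0}|
\prod_{j\in\sigma_0}\frac{\rho'(\ip{\beta_j}x/\delta')}{\delta'}\
dx_1\wedge\dots\wedge dx_n .$$
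This form has integral $(-1)^n$ over $V$. For $x$ near $0$, the integral
of $G\,dz$ over the torus $x+T_0$ is $(2\pi i)^n\Coeff(F,\lambda)$. The
theorem follows.
\end{proof}

\subsection{The local residue}

For the rest of this section $\fc$ is colorful. Let $p\in T$, and let
$G$ be meromorphic near $p$, with poles in $\{Q=0\}$. Choose a small
ball $B$ around $p$ with $\overline B\cap Z(\fc)\subset\{p\}$. Then
choose $\epsilon>0$ with $Z_\epsilon(\fc)\cap\partial B=\emptyset$.

\begin{definition}
We set $\Res_{\fc,p}G=I_B(\chi,G)$, where $\chi$ is a cut-off system for
$G$ on $B$ of width $\epsilon$.
\end{definition}

For two such systems, the forms $\eta_\sigma$ of
Lemma~\ref{lem:homotopy} have compact support in $B$ and vanish near the
poles. So the residue does not depend on $\chi$. Shrinking the width, we
see that it does not depend on $\epsilon$ or $B$, and that it is zero if
$p\notin Z(\fc)$. The same argument shows that
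\begin{equation}\label{eq:add}
I_B(\chi,G)=\sum_{p\in B\cap Z(\fc)}\Res_{\fc,p}G
\end{equation}
for any ball $B$ whose boundary misses $Z_\epsilon(\fc)$, and any
cut-off system for $G$ on $B$ of width $\epsilon$.

\begin{lemma}\label{lem:res}
Let $g$ be holomorphic near $p$.
\begin{enumerate}
\item We have $\Res_{\fc,p}\partial_vG=0$ for all $v\in V$.
\item If $J$ has no subset $J'$ with $p\in Y_{J'}$, then
$\Res_{\fc,p}(g/Q_J)=0$. This applies whenever $|J|<n$.
\item Let $p\in Y_J$ be a simple common zero of the $Q_k$, $k\in J$, and
let $\sigma$ be as in Lemma~\ref{lem:finite}. Then
$$\Res_{\fc,p}\frac g{Q_J}=
\frac{\varepsilon(\sigma)\,g(p)}{\det(-dQ_{\kappa(j)}(p))_{j\in\sigma}} .$$
\item The number $\Res_{\fc,p}(g/Q)$ depends only on a jet of $g$ at $p$
of some fixed order. Hence $\Res_{\fc,p}(e^{-\lambda}F)$ is
$e^{-\ip\lambda p}$ times a polynomial in $\lambda$.
\end{enumerate}
\end{lemma}

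\begin{proof}
(1) The form $\partial_vG\,dz$ is exact off the poles, and
$\chi^*\theta$ is closed with compact support there.

(2) In \eqref{eq:thin}, replace $\chi_j$ by $1$ whenever
$\kappa(j)\notin J$. This gives a cut-off system for $g/Q_J$, and
$\chi^*\theta_\sigma=0$ unless $\kappa(\sigma)\subset J$. If
$\kappa(\sigma)\subset J$, then $p\notin Y_{\kappa(\sigma)}$, so
$\chi^*\theta_\sigma$ vanishes on $B$ for small $B$ and $\epsilon$.

(3) On a small ball we may take
$\chi_j=1-\rho(|Q_{\kappa(j)}|^2/\epsilon^2)$ for $j\in\sigma$, and
$\chi_j=1$ otherwise. In the local coordinates $w_j=Q_{\kappa(j)}$, the
integrand is
$$\varepsilon(\sigma)\,\frac{g}{\det(dQ_{\kappa(j)})}\,
\bigwedge_{j\in\sigma}d\chi_j\wedge\bigwedge_{j\in\sigma}\frac{dw_j}{w_j}.$$
Each $\chi_j$ is a function of $|w_j|$ which passes from $0$ to $1$.
Cauchy's formula now gives the result.

(4) By (2), the functional vanishes on the ideal of germs generated by
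the $Q/Q_J$, with $J$ as in (2). Let $z\ne p$ be close to $p$. By
Lemma~\ref{lem:finite}, the set $J=\{k:Q_k(z)=0\}$ is as in (2), and
$Q/Q_J$ does not vanish at $z$. By the Nullstellensatz, the ideal
contains a power of the maximal ideal.
\end{proof}

\subsection{The residue formula}

We use Bernstein's theorem \cite{be} in the following form. Let
$|J|=n$, and let $\nu_J$ be the number of isolated points of $Z_J$,
counted with multiplicity. Then $\nu_J\le\MV_J$, where $\MV_J$ is the
mixed volume of the $\Delta_k$, $k\in J$, normalized to be $1$ on the
segments $[0,e_k^*]$ of a basis of $\Gamma^*$. Equality holds if
\begin{equation}\label{eq:bern}
\text{for all $v\ne0$, the $\ini_vQ_k$, $k\in J$, have no common zero in $T$.}
\end{equation}
For generic polynomials with exponents $\{0\}\cup\Phi_k$, condition
\eqref{eq:bern} holds, the common zeros of any $n$ of them are simple,
and no $n+1$ of them have a common zero.

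\begin{definition}
The {\em defect} of a colorful chamber $\fc$ is
$d=\sum_J(\MV_J-\nu_J)$, where $J$ runs over the distinct sets
$\kappa(\sigma)$, $\sigma\in\CB(\fc)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $F=P/(Q_1\cdots Q_N)$ be a rational function, with a Laurent
expansion normalized as in \eqref{eq:norm}. Let $\fc$ be a colorful
chamber of defect $d$, and let
$\gamma_1,\dots,\gamma_d\in\fc\cap\Gamma^*$. Then
\begin{equation}\label{eq:main}
\Coeff(F,\lambda)=\sum_{p\in Z(\fc)}\Res_{\fc,p}\,(e^{-\lambda}F)
\end{equation}
for every lattice point $\lambda$ of
$\Omega(\fc,F)+\gamma_1+\dots+\gamma_d$. In particular, if $d=0$, then
\eqref{eq:main} holds on $(\fc-\Box(F))\cap\Gamma^*$.
\end{theorem}

Before the proof, we check that this contains the theorem of Szenes and
Vergne. Let $Q_k=1-u_ke^{\beta_k}$. Every chamber is then colorful, and
\eqref{eq:bern} holds for every basis, so $d=0$. The contribution of $p$
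to their formula is $J\langle\fc,\Tres G(p-z)\rangle$, with
$G=e^{-\lambda}F$. This functional vanishes on derivatives and on terms
of high degree. For a basis $\sigma$ and
$G=1/\prod_{j\in\sigma}\ip{\beta_j}{p-z}$, its value is
$1/|\det(\beta_j)_{j\in\sigma}|$ if $\sigma\in\CB(\fc)$, and $0$
otherwise. By Lemma~\ref{lem:res}, $\Res_{\fc,p}$ has the same
properties. Every rational function with poles on a central arrangement
of hyperplanes is a sum of derivatives of such functions and of
multiples of these simple fractions \cite[Proposition~7]{brv}. So the
two functionals agree.

\begin{proof}
Suppose first that the $Q_k$ are generic. The functions $\|Q_k\|$ extend
continuously to the projective toric variety of $\Delta$. On the
boundary orbit determined by $v$, the zeros of $\|Q_k\|$ are those of
$\ini_vQ_k$. By \eqref{eq:bern}, the set $Z_\epsilon(\fc)$ is therefore
compact for small $\epsilon$, and it shrinks to $Z(\fc)$.
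Theorem~\ref{thm:loc} gives \eqref{eq:main} at all lattice points of
$\Omega=\Omega(\fc,F)$. By Lemma~\ref{lem:res}(3), the term indexed by
$p$ is a constant multiple of $e^{-\ip\lambda p}$.

In general, choose generic polynomials $Q_k^{(m)}\to Q_k$ with exponents
$\{0\}\cup\Phi_k$. We mark the corresponding objects by $(m)$. For large
$m$, condition \eqref{eq:norm} holds, and $\Phi$, the $\Delta_k$ and
$\Omega$ are unchanged. Fix small balls $B_p$ with disjoint closures
around the points of $Z(\fc)$. Fix $\epsilon$ such that
$Z_{3\epsilon}(\fc)$ misses their boundaries, and a tame system $\chi$
of width $\epsilon$.

For large $m$, the set $Z^{(m)}_{2\epsilon}(\fc)$ misses these
boundaries, and on each $B_p$ the map $\chi$ is a cut-off system of
width $2\epsilon$ for the perturbed data. By \eqref{eq:add}, the points
of $Z^{(m)}(\fc)$ inside $B_p$ together contribute
$I_{B_p}(\chi,e^{-\lambda}F^{(m)})$. This tends to
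$\Res_{\fc,p}(e^{-\lambda}F)$. Let $E_m(\lambda)$ be the contribution of
the points of $Z^{(m)}(\fc)$ outside the balls, and let $E(\lambda)$ be
the left side of \eqref{eq:main} minus the right side. By the generic
case,
$$E_m(\lambda)\to E(\lambda)\qquad\text{for }\lambda\in\Omega\cap\Gamma^*.$$

The points outside the balls leave every compact set as $m\to\infty$,
because a limit point would belong to $Z(\fc)$. For each relevant $J$,
the set $Z^{(m)}_J$ has $\MV_J$ points, of which $\nu_J$ converge to
isolated points of $Z_J$. So for large $m$ there are at most $d$ points
outside the balls. Call them $p_1,\dots,p_{d'}$. Put
$a_l=e^{-\ip{\gamma_l}{p_l}}$ for $l\le d'$, and $a_l=0$ for
$d'<l\le d$. Since $\re p_l$ tends to infinity inside $W(\fc)$, we have
$a_l\to0$.

Write $(S_\gamma f)(\lambda)=f(\lambda+\gamma)$. The function $E_m$ is a
linear combination of the $e^{-\ip\lambda{p_l}}$, so
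$$\prod_{l=1}^d(S_{\gamma_l}-a_l)\,E_m=0 .$$
Evaluate this at $\lambda\in\Omega\cap\Gamma^*$. By \eqref{eq:omega}, it
involves only values of $E_m$ at points of $\Omega$. In the limit we get
$E(\lambda+\gamma_1+\dots+\gamma_d)=0$.
\end{proof}

\begin{remark}
The proof also shows how to compute the residue at a singular or
non-transversal point. One perturbs the $Q_k$, adds the explicit terms
of Lemma~\ref{lem:res}(3) over the nearby points, and takes the limit.
\end{remark}

\begin{remark}
In \cite{sv} the exterior of $C(\Phi)$ also counts as a chamber, with
residue zero. This case extends as well. Suppose that $\mu\in\Box(F)$
and $\lambda+\mu\notin C(\Phi)$. Choose $v$ nonpositive on $\Phi$ with
$\ip{\lambda+\mu}v>0$, so that $\ip\lambda v>\deg_vF$. By
Lemma~\ref{lem:polar} we may move $T_0$ to $sv+T_0$, and letting
$s\to+\infty$ gives $\Coeff(F,\lambda)=0$.
\end{remark}

\section{Regions of exponential-polynomial behavior}\label{sec:sharp}

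In this section we consider expansions in geometric series:
$$Q_k=1-q_k,\qquad q_k=\sum_{\beta\in\Phi_k}u_{k\beta}e^\beta,\qquad
u_{k\beta}\ne0,\quad\sum_\beta|u_{k\beta}|<1 .$$
The expansion of $1/Q_J$ is then supported in $K_J$. We call the system
{\em positive} if all the $u_{k\beta}$ are positive. We call it
{\em nondegenerate} if, for every $J$ and every $v\in V$ including $0$,
the differentials of the $\ini_vQ_k$, $k\in J$, are linearly independent
at each of their common zeros in $T$. Generic systems are nondegenerate
\cite{kh}. At a common zero these differentials all annihilate $v$, so
nondegeneracy implies \eqref{eq:bern}, and hence $d=0$.

\subsection{Recurrences near a direction}

Let $0\ne\xi\in V^*$. We say that a property holds {\em near $\xi$} if
it holds at all but finitely many lattice points of some open cone
containing $\xi$. Let $\CN_\xi$ be the set of $G\in R[1/Q]$ whose
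coefficients vanish near $\xi$. Multiplication by $e^\nu$ shifts the
coefficients, and $\partial_v$ multiplies them by $\ip\lambda v$. So
$\CN_\xi$ is an $R$-module which is stable under algebraic vector fields
on $T$. The ideal
$$\fa_\xi(G)=\{f\in R:fG\in\CN_\xi\}$$
consists of the recurrences with constant coefficients satisfied near
$\xi$. If the coefficients of $G$ are exponential-polynomial near $\xi$,
then the zero set of $\fa_\xi(G)$ is finite.

We shall use twice the following consequence of Cramer's rule. If the
$dQ_k(p)$, $k\in J$, are linearly independent, then every tangent vector
at $p$ which they annihilate is the value of an algebraic vector field
$D$ with $DQ_k=0$ for all $k\in J$.

In the next lemma, $\Phi$ need not span $V^*$. The second step of its
proof is the argument which shows that hypergeometric systems have
finite rank \cite{gzk,ad}.

\begin{lemma}\label{lem:nonzero}
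If the system is positive or nondegenerate, and $0\ne\xi\in K_J$, then
$1/Q_J\notin\CN_\xi$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the semigroup generated by the $\Phi_k$, $k\in J$. Every
open cone around $\xi$ contains infinitely many points of $\Sigma$. This
settles the positive case. Now let the system be nondegenerate, and
suppose that $1/Q_J\in\CN_\xi$. Below, $k$ and $l$ range over $J$.

We show first that $G=\prod_lQ_l^{-h_l}$ lies in $\CN_\xi$ whenever all
$h_l\ge1$. Assume that $G\in\CN_\xi$, and consider the ideal
$\fa=\fa_\xi(G/Q_k)$. It contains $Q_k$. Let $Q_k(p)=0$. Choose a vector
field $D$ with $DQ_k(p)\ne0$ which kills the other $Q_l$ vanishing at
$p$, and multiply it by the $Q_l$ which do not vanish at $p$. Then
$DQ_l\in RQ_l$ for all $l\ne k$, so
$$DG\in-h_k(DQ_k)\,G/Q_k+RG .$$
Hence $DQ_k\in\fa$. Thus $\fa$ has no zeros, and $G/Q_k\in\CN_\xi$. The
claim follows by induction.

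Next, introduce variables $s_k$ of degree one, and let $A$ be the graded
algebra generated by the $s_ke^\beta$, $\beta\in\{0\}\cup\Phi_k$. Let
$I\subset A$ be the ideal generated by the elements $s_kQ_k$ and
$\sum_ks_k\partial_wQ_k$, $w\in V$. We claim that $A/I$ is finite
dimensional. Consider a point of the affine toric variety
$\operatorname{Spec}A$ other than its vertex. The generators which do
not vanish there are those on a face of the cone of $A$. These are the
$s_ke^\beta$ with $k$ in a nonempty set $J'$ and $\beta$ an exponent of
$\ini_vQ_k$, for some $v$. Their values are those at some point
$(s,z)\in(\C^*)^J\times T$. If $I$ vanishes at our point, then
$\ini_vQ_k(z)=0$ for $k\in J'$ and
$\sum_{k\in J'}s_k\,d(\ini_vQ_k)(z)=0$. This contradicts nondegeneracy.
So $I$ contains all homogeneous elements of degree greater than some
$m_0$.

For $\lambda\in\Gamma^*$, define a linear form on $A$ by
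$$L_\lambda(s^he^\nu)=\prod_k(-1)^{h_k}h_k!\cdot
\Coeff\Big(e^\nu\prod_kQ_k^{-1-h_k},\lambda\Big).$$
For a monomial $f=s^he^\nu$ of $A$ we have
$$L_\lambda(s_kQ_kf)=-(h_k+1)L_\lambda(f),\qquad
L_\lambda\Big(f\sum_ks_k\partial_wQ_k\Big)=\ip{\lambda-\nu}wL_\lambda(f).$$
By the first step, for $\lambda$ near $\xi$ the form $L_\lambda$
vanishes in degrees at most $m_0$. These relations then give
$L_\lambda=0$, by induction on the degree.

The values of $L_\lambda$ on monomials are the partial derivatives of
$\Coeff(1/Q_J,\lambda)$ with respect to the coefficients of the $Q_k$.
So this holomorphic function of $u$ vanishes on the whole connected
domain $\sum_\beta|u_{k\beta}|<1$. But for $\lambda\in\Sigma$ it is
positive at positive $u$. This is a contradiction.
\end{proof}

\subsection{The converse of the residue formula}

For $0\ne\xi\in C(\Phi)$, let $r(\xi)$ be the least cardinality of a set
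$J$ with $\xi\in K_J$. Then $1\le r(\xi)\le n$, and $r(\xi)=n$ if and
only if $\xi$ lies in a colorful chamber.

\begin{theorem}\label{thm:conv}
Let $0\ne\xi\in C(\Phi)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $F=1/Q$ and the system is nondegenerate;
\item[(b)] $F=1/Q$ and the system is positive;
\item[(c)] $n=2$, $\Phi$ lies in an open half-plane, the $Q_k$ are
irreducible, and $F=P/Q$ is in lowest terms.
\end{enumerate}
Then the coefficients of $F$ are exponential-polynomial near $\xi$ if
and only if $\xi$ lies in a colorful chamber. In case {\rm(a)}, the zero
set of $\fa_\xi(F)$ has dimension exactly $n-r(\xi)$.
\end{theorem}

\begin{proof}
The ``if'' part follows from Theorem~\ref{thm:main} and
Lemma~\ref{lem:res}(4). For the rest, put $r=r(\xi)$ and choose $J$ with
$|J|=r$ and $\xi\in K_J$.

(a) It suffices to compute the dimension. If $|J'|<r$, then
$1/Q_{J'}\in\CN_\xi$, that is, $Q/Q_{J'}\in\fa_\xi(F)$. So at least $r$
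of the $Q_k$ vanish at each zero of $\fa_\xi(F)$, and the dimension is
at most $n-r$.

On the other hand, $\fa_\xi(F)$ is contained in $\fa=\fa_\xi(1/Q_J)$.
The ideal $\fa$ contains the $Q_k$, $k\in J$, and by
Lemma~\ref{lem:nonzero} it has a zero $p\in Z_J$. If a vector field $D$
kills these $Q_k$, then $D(f/Q_J)=(Df)/Q_J$, so $D\fa\subset\fa$. The
zero set of $\fa$ is therefore invariant under the local flow of $D$.
These fields span the tangent space at $p$ of the smooth variety $Z_J$.
Hence the zero set contains a neighborhood of $p$ in $Z_J$, which has
dimension $n-r$.

(b) Let $r<n$, and suppose that the coefficients of $F$ are
exponential-polynomial near $\xi$. Since $1/Q_J\in RF$, we have
$$\phi(\lambda):=\Coeff(1/Q_J,\lambda)=\sum_pg_p(\lambda)e^{-\ip\lambda p}$$
at almost all lattice points of an open cone $U\ni\xi$. Here the sum is
finite and the $g_p$ are polynomials. By Lemma~\ref{lem:nonzero} the sum
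is not zero, so it does not vanish at almost all lattice points of any
open cone. Thus $U$ meets the interior of $K_J$, and we replace $U$ by
its intersection with this interior.

The set $\Pi=\{v\in V:q_k(v)\le1,\ k\in J\}$ is closed and convex, and
its inequalities are strict at $0$. The vectors of the $\Phi_k$,
$k\in J$, span $V^*$ and are bounded above on $\Pi$. Each $\zeta\in U$
is a combination of all of them with positive coefficients. So $\zeta$
attains its maximum $H(\zeta)$ on $\Pi$, at some point $v$. Lagrange
multipliers give
\begin{equation}\label{eq:kkt}
\zeta=\sum_{k\in J}s_k\,dq_k(v),\qquad s_k\ge0,\quad
s_k=0\text{ unless }q_k(v)=1 .
\end{equation}

Let $\zeta\in U\cap\Gamma^*$. For $0\le t<1$, the series of $1/Q_J$
converges at $tv$, so
$\phi(\lambda)\le e^{-t\ip\lambda v}/Q_J(tv)$. For a lower bound, keep
only those terms of the geometric series in which $u_{k\beta}e^\beta$
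occurs $\lfloor ms_ku_{k\beta}e^{\ip\beta v}\rfloor$ times. By
\eqref{eq:kkt}, their exponent is $\lambda_m=m\zeta+O(1)$. When $s_k>0$,
the numbers $u_{k\beta}e^{\ip\beta v}$ sum to $1$, and Stirling's
formula for the multinomial coefficients gives
$\phi(\lambda_m)e^{\ip{\lambda_m}v}\ge m^{-O(1)}$. Let $\lambda'$ be a
value which $\lambda_m-m\zeta$ takes infinitely often. Then
$$\limsup_{m\to\infty}\phi(m\zeta+\lambda')^{1/m}=e^{-H(\zeta)} .$$
For a nonzero exponential-polynomial function of $m$, such an upper
limit is the modulus of one of the bases. Hence
$H(\zeta)=\ip\zeta{\re p}$ for one of the points $p$.

The function $H$ is continuous and homogeneous on $U$, so this last
statement holds for all $\zeta\in U$. There are finitely many $p$, so
$H=\ip\cdot{\re p}$ on some open set $U'\subset U$, with $p$ fixed. For
$\zeta\in U'$, the maximizer $v$ is a subgradient of $H$, and so
$v=\re p$. By \eqref{eq:kkt}, $U'$ lies in the span of $r<n$ vectors.
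This is absurd.

(c) Let $J=\{k\}$, and suppose that $\fa_\xi(F)$ has finitely many
zeros. Then it contains an element $f$ not divisible by $Q_k$, and
$G=fP/Q_k$ belongs to $\CN_\xi$. The support of the expansion of $G$
lies at bounded distance from $K_k$ and, up to finitely many points,
avoids a narrow sector around $\xi$. So the series splits into two
subseries $G_1+G_2$, where $G_l$ is supported at bounded distance from a
closed convex cone $C_l\subset K_k$, with $\xi\notin C_l$ and
$C_1\cap C_2=\{0\}$. The support of $Q_kG_1=fP-Q_kG_2$ lies at bounded
distance from both cones, so it is finite. Thus $P_l=Q_kG_l\in R$ for
$l=1,2$.

Choose a generic $w\in V$ which is negative on $C_l\setminus\{0\}$ and
positive on $\xi$. Then $\ini_wQ_k$ is a monomial with nonzero exponent.
The series $G_l$ belongs to the ring of series with finitely many terms
in each half-plane $\ip\lambda w\ge a$. In this ring $Q_k$ is inverted
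by a geometric series. So $G_l$ converges absolutely near $x=tw$, for
large $t$. It also converges absolutely near $x=0$, being a subseries of
$G$. By convexity, it converges over a neighborhood of the segment
$[0,tw]$. The winding numbers of $Q_k$ over the two ends differ, so
$Q_k$ has a zero over this segment. The function $P_l/Q_k$ is
holomorphic near that zero, and $Q_k$ is irreducible, so $Q_k$ divides
$P_l$. Then $Q_k$ divides $P_1+P_2=fP$, which is a contradiction.
\end{proof}

Theorem~\ref{thm:walks} follows from Theorem~\ref{thm:main} and case
(b).

\subsection{The width of the region}

\begin{proposition}\label{prop:width}
Let $n\ge2$ and $F=1/Q$, with a positive or nondegenerate system. Let
$\fc$ be a colorful chamber of defect zero, and let $v$ be the inner
normal to a facet $\ff$ of $\overline\fc$. Then \eqref{eq:main}, which
holds on $\fc-\Delta$, fails at infinitely many lattice points of the
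facet of $\overline\fc-\Delta$ with inner normal $v$.
\end{proposition}

\begin{proof}
The facet $\ff$ is covered by cones generated by fewer than $n$ entries.
So some point $\xi$ of its relative interior lies in a cone generated by
$n-1$ entries orthogonal to $v$. Let $J$ be their set of colors. If an
entry $\beta$ with color in $J$ had $\ip\beta v>0$, then $\xi+t\beta$
would lie in $\fc\cap K_J$ for small $t>0$. This is impossible, since
$\fc$ is colorful. Hence on the hyperplane $v^\perp$ the coefficients of
$1/Q_J$ are those of $1/\prod_{k\in J}\ini_vQ_k$. These initial forms
are again a positive or a nondegenerate system. By
Lemma~\ref{lem:nonzero}, we have $\Coeff(1/Q_J,\lambda)\ne0$ for
infinitely many $\lambda$ in the relative interior of $\ff$.

Let $E$ be the difference of the two sides of \eqref{eq:main}, and write
$Q/Q_J=\sum_{\nu\in\Delta}c_\nu e^\nu$. By Lemma~\ref{lem:res}(2),
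$$\sum_\nu c_\nu E(\lambda-\nu)=\Coeff(1/Q_J,\lambda)\ne0 ,$$
so $E(\lambda-\nu)\ne0$ for some $\nu\in\Delta$. If some
$\nu'\in\Delta$ had $\ip{\nu'}v>\ip\nu v$, then $\lambda+t(\nu'-\nu)$
would lie in $\fc$ for small $t>0$. This would put $\lambda-\nu$ in
$\fc-\Delta$, where $E$ vanishes. Thus $\nu$ maximizes $v$ on $\Delta$,
and $\lambda-\nu$ lies on the required facet.
\end{proof}

\section{Appendix: Examples}

In two variables we write $X=e^{z_1}$, $Y=e^{z_2}$ and $\lambda=(a,b)$.
Power series are written in the original coordinates, before the
translation to $T_0$.

\subsection{A chamber of defect $d$}

Let $d\ge1$, $Q_1=1-X^dY^{-1}(1-Y)$ and $Q_2=1-Y$. The open first
quadrant is a colorful chamber $\fc$. There are no common zeros, and the
mixed volume is $d$. So the defect is $d$, and the right side of
\eqref{eq:main} is zero. We have
$$F=\frac1{Q_1Q_2}=\sum_{m\ge0}X^{dm}Y^{-m}(1-Y)^{m-1},\qquad
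\Omega(\fc,F)=\{a>-d,\ b>-1\}.$$
The coefficient at $(0,d-1)=(1-d,0)+(d-1)(1,1)$ equals $1$. Hence
Theorem~\ref{thm:main} becomes false if only $d-1$ translations are
used. In particular, the region $\fc-\Box(F)^0$ of \cite{sv} cannot be
kept for all denominators.

\subsection{A two-sided expansion}

Let $Q_1=1-(X+Y)/s$ and $Q_2=1-(X^{-1}+Y^{-1})/s$, with $s>2$. On $T_0$
we have $F=1/(Q_1Q_2)=|Q_1|^{-2}$. The chambers are the four quadrants,
and the second and fourth are colorful. There are two common zeros
$(t^{\pm1},t^{\mp1})$, where $t+t^{-1}=s$ and $t>1$, and the defect is
zero. For the fourth quadrant, $Z(\fc)$ is the single point
$(t,t^{-1})$, and we obtain
$$\Coeff(F,(a,b))=\frac{s\,t^{\,b-a}}{\sqrt{s^2-4}}\qquad(a\ge0\ge b).$$
The coefficients of this function were computed by Geronimo, Woerdeman
and Wong \cite{gww}, who need hypergeometric functions in the first
quadrant. By Theorem~\ref{thm:conv}(b), no exponential-polynomial
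formula holds near any direction in that quadrant.

\subsection{A singular denominator in three variables}

Put $w_j=e^{-z_j}$, $t_j=w_j-1$ and
$$Q=\frac{t_1t_2t_3+t_2^3+t_3^3}{w_1w_2w_3}.$$
The numerator is linear in $t_1$ with coprime coefficients, so $Q$ is
irreducible. Its constant term is $1$. Its other exponents are positive
on $(2,1,1)$ and include the three coordinate vectors. Since $N=1$, no
chamber is colorful. Integrating over $|w_1|=L^2$, $|w_2|=|w_3|=L$, with
$L$ large, we find
$$\Coeff(1/Q,\lambda)=\sum_{m\ge0}\frac{(-1)^m}{(2\pi i)^3}
\int\frac{w^\lambda\,(t_2^3+t_3^3)^m}{(t_1t_2t_3)^{m+1}}\,dw .$$
Let $\lambda\in\Z_{\ge0}^3$. For $m\ge1$, each monomial of
$(t_2^3+t_3^3)^m$ is divisible by $t_2^{m+1}$ or by $t_3^{m+1}$, so the
integral vanishes. The term $m=0$ equals $1$. Thus all the coefficients
in the octant are equal to $1$, and case (c) of Theorem~\ref{thm:conv}
does not extend to three variables.

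\end{document}
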